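# Critical dimensions for moments and continuity of the nonlinear stochastic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conus and Dalang constructed a square-integrable random-field solution of the nonlinear stochastic wave equation in every dimension. For $d\ge4$ they obtained higher moments and Hölder continuity only for affine coefficients, and the Lipschitz case has remained open. We show that both conclusions are false in general. For smooth nondegenerate noise, all moments are finite for every Lipschitz coefficient exactly when $d\le5$; the coefficient $\sigma(u)=\max(1,u)$ is a counterexample in every $d\ge6$. With smooth initial data, Hölder continuity always holds exactly when $d\le4$, and the sharp exponent for $d=4$ is $1/2$. In high dimensions the solution can be almost surely unbounded even with zero data.

## 1. Introduction

Consider
$$\partial_t^2u-\Delta u=\sigma(u)\dot W+b(u),\qquad t\ge0,\ x\in\mathbb R^d, \tag{1.1}$$
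with $\sigma,b$ globally Lipschitz. The Gaussian noise $\dot W$ is white in time and has spatial covariance $f(x)=\int e^{i\xi\cdot x}\mu(d\xi)\ge0$. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and for $0\le\gamma\le1$ consider the condition
$$\int\langle\xi\rangle^{2\gamma-2}\mu(d\xi)<\infty. \tag{$D_\gamma$}$$
Dalang's condition $(D_0)$ is always assumed.

### Known results

For $d\le3$ the wave kernel is a positive measure and all moments are finite [D, DQ]. Hölder continuity was proved in [MS] for $d=2$, and by Dalang and Sanz-Solé [DS] and Hu, Huang and Nualart [HHN] for $d=3$. See [HT] for a recent extension to superlinear coefficients.

For $d\ge4$ the kernel is not a measure. Function-valued solutions were constructed in [P, DM]. For zero initial data, Conus and Dalang [CD] constructed a spatially stationary random-field solution with finite second moments. For **affine** $\sigma$ and $b=0$, they proved that all moments are finite and that, under $(D_\gamma)$,
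$$\|u(t,x)-u(t,y)\|_{L^p(\Omega)}\le C|x-y|^\kappa\qquad\text{for all }p<\infty,\ 0<\kappa<\gamma. \tag{1.2}$$
They deduced Hölder continuity. Balan [Ba] treats the linear equation with noise that is fractional in time.

Sanz-Solé and Süß [SS, Introduction] explicitly state the $L^p$ estimates for general $\sigma$ as an open problem. Later work on the nonlinear equation in $d\ge4$ [SS, E] proceeds without them. I know of no earlier counterexample in any dimension.

### New results

Call $f$ *regular* if $f\in C^\infty$ and the support of $\mu$ has positive Lebesgue measure. An example is $e^{-|x|^2}$.

For $0\le\beta<2$, say that $f$ satisfies $(H_\beta)$ if $f\in C^2(\mathbb R^d\setminus\{0\})$, $\liminf_{x\to0}f(x)>0$, and
$$f(x)\le C(1+|x|^{-\beta}),\qquad|\nabla^2f(x)|\le C(1+|x|^{-\beta-2}).$$
This implies $(D_\gamma)$ for $\gamma<1-\beta/2$. The Riesz kernel $|x|^{-\beta}$ satisfies $(H_\beta)$, and every nonzero $C^2$ covariance satisfies $(H_0)$.

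**Theorem 1 (infinite moments).** Let $d\ge4$, let $f$ be regular, and take zero data and $b=0$. Let $\sigma(u)=1+g(u-1)$, where $g$ is Lipschitz, $g=0$ on $(-\infty,0]$, and $g(z)\ge c\min(z,1)^a$ for $z>0$, with $a\ge1$ and $c>0$. Put
$$\theta=a+\frac{11-3d}6,$$
and fix any $t>0$.

1. If $\theta<0$, there is $p<\infty$ such that $E|u(t,x)|^p=\infty$ for every $x$.
2. If $0\le\theta<\kappa<1$, the bound (1.2) with exponent $\kappa$ fails for some $p<\infty$.

For $\sigma(u)=\max(1,u)$ and $d=4,5,6$ we get $\theta=\frac56,\frac13,-\frac16$. So (1.2) fails in **every** $d\ge4$, and high moments are infinite in **every** $d\ge6$. One may also take $1\le\sigma\le2$. If $d\ge2n+6$, one may in addition take $\sigma\in C^n$ with bounded derivatives.

**Theorem 2 (dimensions four and five).** Let $\sigma,b$ be Lipschitz and let the initial data be $C^\infty$.

1. Let $d=4$ and assume $(H_\beta)$ with $\beta<1$. For every $p<\infty$ and $\kappa<(1-\beta)/2$, the solution has locally bounded $p$-th moments and is locally $\kappa$-Hölder in $(t,x)$, both in $L^p(\Omega)$ and almost surely.
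2. Let $d=5$ and $f\in C^2$. Then $\sup_{t\le T}\operatorname{ess\,sup}_{|x|\le R}E|u(t,x)|^p<\infty$ for all finite $p,T,R$. For zero data the bound holds at every $x$.

**Theorem 3 (paths, smooth data).** Let $d\ge4$ and
$$\sigma(u)=u_+,\qquad b=-2(d+1),\qquad u(0,x)=|x|^2-1,\qquad\partial_tu(0,x)=2.$$
Assume $(H_\beta)$ with $\beta<1$. Almost surely, in every neighbourhood of $(1,0)$, every version of $u$ is

- not $\kappa$-Hölder for any $\kappa>1/2$, if $d=4$;
- discontinuous, if $d=5$;
- unbounded, if $d\ge6$.

For $d\ge6$ and any $\beta<2$, the function $E\,u(t,x)^2$ is unbounded near $(1,0)$.

**Theorem 4 (paths, zero data).** Let $d\ge69$. There are a bounded continuous covariance $f\ge0$ and a bounded Lipschitz $\sigma$ such that the Conus–Dalang solution with $b=2$ is almost surely essentially unbounded on $[0,T]\times[-2,8]^d$ for every $T>0$.

Together with the known results for $d\le3$, Theorems 1–3 give the two sharp dimension thresholds of the abstract, for every regular $f$.

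The number 69 is not optimized. The special case of zero data with a Riesz kernel is decided here only for $d=4$ and $\beta<1$.

### Method

The starting point is the idea of [HHN], which builds on [DS]. One estimates the quadratic variation in physical space, and transfers increments of the spherical kernel to increments of $\sigma(u)$ and second differences of $f$. The four-dimensional kernel is a superposition of increments of spherical measures. So this transfer, combined with a trace estimate, proves Theorem 2(1).

For lower bounds we use the same physical-space quadratic form. In every dimension, a suitably mollified wave kernel is positive near its leading edge. If $\sigma(u)$ is nonconstant only there, no cancellation can occur.

Loss of regularity by focusing is classical [L]; see [T] for a deterministic nonlinear example. The idea that rare caustics govern high moments appears in optics [Be].

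## 2. Preliminaries

Write $\|\cdot\|_p$ and $\|\cdot\|_{p,E}$ for the norms of $L^p(\Omega)$ and $L^p(\Omega;E)$, where $p\ge2$. Times stay in a bounded interval, and $B_R$ is the closed ball of radius $R$ about $0$.

The noise is a cylindrical Wiener process on the Hilbert space $U$ with norm
$$\|\phi\|_U^2=\iint\phi(y)\phi(y')f(y-y')\,dy\,dy'=\int|\hat\phi|^2d\mu.$$
Let $\widehat{G(r)}(\xi)=\sin(r|\xi|)/|\xi|$ and $e_\xi(y)=e^{i\xi\cdot y}$. For predictable $F$ put
$$IF(t)=\int_0^tG(t-s)*(F(s)W(ds)).$$
For linear maps $T_s$ into a Hilbert space $E$, Burkholder's inequality reads
$$\Big\|\int_0^tT_s(F(s)W(ds))\Big\|_{p,E}^2\le C\Big\|\int_0^t\!\!\int\|T_s(e_\xi F(s))\|_E^2\,\mu(d\xi)\,ds\Big\|_{p/2}. \tag{2.1}$$
Since $f$ and the Bessel kernels are nonnegative,
$$\sup_\zeta\int\langle\xi+\zeta\rangle^{2\gamma-2}\mu(d\xi)\le\int\langle\xi\rangle^{2\gamma-2}\mu(d\xi). \tag{2.2}$$
Under $(D_\gamma)$, Plancherel's theorem therefore gives
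$$\|IF(t)\|_{p,H^\gamma}\le C\|F\|_{p,L^2([0,t]\times\mathbb R^d)}. \tag{2.3}$$

A *cone* is a set $\mathcal C=\{0\le s\le s_0,\ |y-x|\le t'-s\}$. Since $G(r)$ is supported in $B_r$, we have $IF=I(F1_{\mathcal C})$ in $\mathcal C$. Apply (2.3) and Gronwall's lemma to $s\mapsto\|F1_{\mathcal C}\|^2_{p,L^2([0,s]\times\mathbb R^d)}$. For $F\in L^p(\Omega;L^2(\mathcal C))$ this gives
$$|F|\le C|IF|+h\ \text{ in }\mathcal C\quad\Longrightarrow\quad\|F\|_{p,L^2(\mathcal C)}\le C'\|h\|_{p,L^2(\mathcal C)}. \tag{2.4}$$

Let $u^0$ be the free wave with the given data. Picard iteration on cones gives a unique solution of
$$u(t)=u^0(t)+I[\sigma(u)](t)+\int_0^tG(t-s)*b(u(s))\,ds.$$
It is continuous in time with values in $L^2_{\rm loc}$, and its local $L^2$ norms have all moments. The integrals in [CD] are $L^2(\Omega)$-limits, uniformly in $x$, of those obtained by mollifying $G$. Hence for zero data the Conus–Dalang field solves this equation and is a version of $u$.

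## 3. Positivity at the leading edge

**Lemma 5.** Let $d\ge4$. There are $L\ge2$, $m\in\mathbb N$, and a continuous radial function $\varphi$ supported in $B_L$ with $\int\varphi=0$, such that the following holds. Put
$$\varphi_\eta=\eta^{-d}\varphi(\cdot/\eta),\qquad K(r,\cdot)=G(r)*\varphi_\eta,\qquad z=r+L\eta-|y|.$$
Then $K(r,y)=0$ for $z<0$, and
$$K(r,y)\ge c\,(r\eta)^{-(d-1)/2}(z/\eta)^{m+1}\quad\text{if }0\le z\le\eta,\ r\ge2L\eta, \tag{3.1}$$
$$|K(r,y)|\le C(\eta|y|)^{-(d-1)/2},\qquad\|K(r,\cdot)\|_{L^2}\le C\eta^{1-d/2}. \tag{3.2}$$

*Proof.* Take $m=3d$ and $\varphi(y)=(L^2-|y|^2)_+^m-c_L(1-|y|^2)_+^m$, with $c_L$ chosen so that $\int\varphi=0$. The support statement is clear.

The second bound in (3.2) is Plancherel's theorem. The first follows from Fourier inversion in polar coordinates, because the Fourier transform of the spherical measure is $O(|\xi|^{-(d-1)/2})$.

Let $\psi(a)=\int_{\mathbb R^{d-1}}\varphi(a,y')\,dy'$ and $\psi_\eta=\eta^{-1}\psi(\cdot/\eta)$. Then $\psi$ is even and $\hat\varphi(\xi)=\int\psi(a)\cos(a|\xi|)\,da$. The addition formula for the sine gives
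$$K(r,\cdot)=\int\psi_\eta(\rho-r)G(\rho)\,d\rho.$$
For $\rho>0$ we have, in the sense of distributions [H, §6.2],
$$G(\rho,y)=c_d(\rho^{-1}\partial_\rho)^d(\rho^2-|y|^2)_+^{(d+1)/2},\qquad c_d>0.$$
The transpose of $\rho^{-1}\partial_\rho$ is $\rho^{-1}(-\partial_\rho)+\rho^{-2}$. Hence, with $c_j\ge0$ and $c_d>0$,
$$K(r,y)=\sum_{j=0}^dc_j\int_{|y|}^{r+L\eta}\rho^{j-2d}\,[(-\partial)^j\psi_\eta](\rho-r)\,(\rho^2-|y|^2)^{(d+1)/2}d\rho.$$

Put $q=m+(d-1)/2$. For $0\le\zeta\le1$ we have $\psi(L-\zeta)=c\,\zeta^q(2L-\zeta)^q$. If $L$ is large, Leibniz' rule gives $[(-\partial)^j\psi](L-\zeta)\ge c\,\zeta^{q-j}$ for all $j\le d$. So when $0\le z\le\eta$, every term of the sum is nonnegative. The term $j=d$ is at least
$$c\,r^{-d}\eta^{-1-q}\int_0^z\zeta^{q-d}\,(r(z-\zeta))^{(d+1)/2}d\zeta=c'\,r^{-(d-1)/2}\eta^{-1-q}z^{m+1}.$$
This is (3.1). ∎

We use the lemma through the identity
$$\varphi_\eta*IF(t,x)=\int_0^t\langle K(t-s,x-\cdot)F(s),W(ds)\rangle. \tag{3.3}$$
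The right side is the terminal value of a martingale with quadratic variation $\int_0^t\|KF(s)\|_U^2ds$. We omit the arguments of $K$ from now on. Constants never depend on $\eta$.

## 4. Proof of Theorem 1

Let $v=I[1]$ be the Gaussian solution. Then $w=u-v$ satisfies $w=I[g(u-1)]$. Fix $t>0$ and an even integer $k>4(d-1)$. For small $\eta$ put
$$t'=t+L\eta,\quad s_0=t'-t/2,\quad y_0=(t/2,0,\dots,0),\quad\tau=\eta^{2/3},\quad z=t'-s-|y|.$$
Let $\mathcal C=\{0\le s\le s_0,\ z\ge0\}$. For $s\in J=[s_0-\tau,s_0]$ define the cap
$$S_s=\{y:\ \eta/32\le z\le\eta/16,\ |y-y_0|\le\eta^{1/k}\}.$$
Its volume is at least $c\,\eta^{1+(d-1)/k}$.

The main point is that, with only polynomially small probability, the level set $\{v=1\}$ follows the light cone over this cap.

**Lemma 6.** There are constants $M,C_0$ such that, for small $\eta$, the following both hold with probability at least $\eta^{C_0}$:
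$$(v-1)_+\le M(\eta-z)_+\quad\text{on }\mathcal C, \tag{4.1}$$
$$v(s,\cdot)\ge1+2\eta\quad\text{on }S_s,\text{ for all }s\in J. \tag{4.2}$$

*Proof.* **Step 1: small fluctuations.** Put
$$D(s,y)=(s_0-s+\tau)^{3/2}+|y-y_0|^k\ge\eta.$$
Let $\mathcal K$ be the set of continuous functions bounded in absolute value by $\min(AD,1/2)$ on $[0,s_0]\times B_{2t}$. We claim that $P(v\in\mathcal K)\ge\eta^C$ for a suitable constant $A$.

Since $f$ is smooth, $v$ is smooth in space. Also $\partial_sv=W_s+\int_0^s\Delta v$, where $W_s$ is a Brownian motion in every local Sobolev space. Thus
$$Y(\rho)=\sup\{|\partial_sv(s,y)-\partial_sv(s_0,y)|:\ (s_0-\rho)_+\le s\le s_0,\ y\in B_{2t}\}$$
satisfies $EY(\rho)\le C\rho^{1/2}$. For a large constant $A_1$, consider the following events.

- $Y(2^j\tau)\le A_1(2^j\tau)^{1/2}$, for each $j\ge0$ with $2^j\tau\le2t$. There are $O(\log(1/\eta))$ of these, each of probability at least $1/2$.
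- $\|v(s_0)\|_{C^k(B_{2t})}+\|\partial_sv(s_0)\|_{C^k(B_{2t})}\le A_1$. This has probability at least $1/2$.
- $|\partial_y^\alpha\partial_s^iv(s_0,y_0)|\le\eta$, for each $|\alpha|<k$ and $i\in\{0,1\}$. Each has probability at least $c\eta$, since these centred Gaussian variables have bounded variance.
- $\sup_{[0,t]\times B_{2t}}|v|\le1/2$. This has a fixed positive probability, since a centred Gaussian measure on a separable Banach space charges every ball about $0$.

Royen's Gaussian correlation inequality [R] states that $P(\bigcap E_i)\ge\prod P(E_i)$ for closed symmetric convex sets under a centred Gaussian law. It extends to our events by finite-dimensional approximation. So their intersection has probability at least $\eta^C$.

On the intersection, with $\rho=s_0-s$, Taylor's formula gives
$$|v(s,y)|\le|v(s_0,y)|+\rho|\partial_sv(s_0,y)|+\rho Y(\rho)\le AD(s,y).$$
This proves the claim.

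**Step 2: approximation.** For every smooth $\phi$ and every $\varepsilon>0$ there is $\psi\in C_c^\infty$ with
$$|f*\psi-\phi|\le\varepsilon|y-y_0|^k\quad\text{on }B_{2t}. \tag{4.3}$$
Indeed, suppose a compactly supported distribution annihilates $f*C_c^\infty$. Its Fourier transform is analytic and vanishes on $\operatorname{supp}\mu$, so it is zero. By Hahn–Banach, $f*C_c^\infty$ is dense in $C^k(B_{2t})$.

In particular, this space maps onto the finite-dimensional space of $(k-1)$-jets at $y_0$. A small correction therefore makes an approximant match the jet of $\phi$ exactly. Taylor's formula gives (4.3).

**Step 3: a shift of logarithmic cost.** Choose $\Gamma\ge A+1$ with $\Gamma(t/4)^{3/2}\ge2$, and put $M=20\Gamma$. Define
$$Q=\frac{2M}t\big((t'-s)^2-|y|^2\big),\qquad H=1+M\eta-Q-\Gamma D.$$
On $\mathcal C$ we have $Mz\le Q\le8Mz$.

We can write $H=\alpha(s)+\Pi(y)$, where $\Pi(y)=\frac{2M}t|y|^2-\Gamma|y-y_0|^k$ does not depend on $\eta$. The function $\alpha$ is bounded in $C^1[0,s_0]$, and
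$$\int_0^{s_0}|\alpha''|^2ds\le C+C\int_0^{s_0}\frac{ds}{s_0-s+\tau}\le C\log(1/\eta).$$
By (4.3) there are $\psi_0,\psi_1\in C_c^\infty$, independent of $\eta$, such that $\tilde H=\alpha\,f*\psi_0+f*\psi_1$ satisfies
$$|\tilde H-H|\le\min(|y-y_0|^k,1/4)\quad\text{on }\mathcal C.$$

Let $\chi(s)\in[0,1]$ be smooth, zero near $0$, and equal to $1$ for $s\ge t/4$. Put $h=\chi\tilde H$. Then $h$ has zero data and $(\partial_s^2-\Delta)h=f*q$, where
$$q=(\partial_s^2-\Delta)[\chi(\alpha\psi_0+\psi_1)],\qquad\int_0^{s_0}\|q(s)\|_U^2ds\le C\log(1/\eta).$$
Since $\mathcal K$ is symmetric, the Cameron–Martin formula gives
$$P(v-h\in\mathcal K)\ge e^{-\frac12\int\|q\|_U^2ds}\,P(v\in\mathcal K)\ge\eta^{C_0}.$$

Suppose $v-h\in\mathcal K$, and work in $\mathcal C$. For $s\le t/4$ we have $H\le M\eta-1$, so $h\le0$ and $v\le1/2$. For $s\ge t/4$ we have $|v-H|\le\Gamma D$, so
$$M\eta-8Mz-2\Gamma D\le v-1\le M(\eta-z).$$
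This proves (4.1). On the caps, $D\le4\eta$ and $8Mz\le M\eta/2$. So there $v-1\ge2\Gamma\eta$, which proves (4.2). ∎

**The nonlinear correction.** Let $T$ be the infimum of the times at which (4.1) fails, with $T=s_0$ if it never fails. This is a stopping time. Put
$$F=g(u-1)1_{\mathcal C}1_{\{s\le T\}},\qquad\tilde w=IF.$$
Then $\tilde w=w$ in $\mathcal C\cap\{s\le T\}$, and therefore
$$0\le F\le C|\tilde w|+C(\eta-z)_+\quad\text{in }\mathcal C.$$
Applying (2.4) in the smaller cone $\{z\ge\eta\}$ shows that $F=0$ there. Applying (2.4) in $\mathcal C$, and then (2.3) with $\gamma=1$, gives
$$\|\tilde w(s)\|_{n,H^1}\le C_n\eta^{3/2}\qquad\text{for every }n<\infty.$$
By Markov's inequality, the bound
$$\tau^{-1}\int_J\|\tilde w(s)\|_{H^1}ds\le\eta^{5/4} \tag{4.4}$$
fails with probability at most $C_n\eta^{n/4}$. Take $n>4C_0$. Then (4.1), (4.2) and (4.4) hold together on an event $\Omega_\eta$ of probability at least $\eta^{C_0}/2$. On this event $T=s_0$.

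**The lower bound.** On $\Omega_\eta$, the set of $s\in J$ with $\|\tilde w(s)\|_{H^1}\le2\eta^{5/4}$ has measure at least $\tau/2$. Fix such an $s$.

The trace inequality on spheres, integrated over the radius, gives $\int_{S_s}|\tilde w|\le C\eta\cdot\eta^{5/4}$. So the part of $S_s$ where $|\tilde w|>\eta$ has volume at most $C\eta^{5/4}$. This is $o(|S_s|)$ because $k>4(d-1)$. By (4.2), $F\ge c\eta^a$ on at least half of $S_s$.

The function $Kg(u-1)=KF$ is supported in $\{0\le z\le\eta\}$, so it is nonnegative by (3.1). Also $f\ge0$ everywhere and $f\ge f(0)/2$ near $0$. Therefore
$$\|Kg(u(s)-1)\|_U\ge c\int_{S_s}KF\ge c\,\eta^{-(d-1)/2+a+1+(d-1)/k}.$$
Now use (3.3), the lower Burkholder inequality, and $\tau^{1/2}=\eta^{1/3}$:
$$\|\varphi_\eta*w(t,0)\|_p\ge c_p\,\eta^{\theta+(d-1)/k+C_0/p}. \tag{4.5}$$
Choosing first $k$ and then $p$ large makes the exponent as close to $\theta$ as we wish. Since $\|\varphi_\eta*v(t,0)\|_p\le C\eta$, the bound (4.5) also holds for $u$ whenever the exponent is below $1$.

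If $\|u(t,0)\|_p<\infty$, stationarity gives $\|\varphi_\eta*u(t,0)\|_p\le C$. If (1.2) holds, then $\int\varphi=0$ gives $\|\varphi_\eta*u(t,0)\|_p\le C\eta^\kappa$. Letting $\eta\to0$ proves both parts of Theorem 1. ∎

## 5. Proof of Theorem 2

By finite propagation speed, we may assume that the data have compact support. We may also replace $\sigma(u)$ by $Z=\chi\sigma(u)$ and $b(u)$ by $\chi b(u)$, where $\chi\in C_c^\infty(\mathbb R^d)$. We write the estimates for the stochastic term. The drift is handled by the same estimates with $f=1$ and $\mu=\delta_0$.

Composition with a Lipschitz function preserves $H^\gamma_{\rm loc}$ for $\gamma\le1$. So under $(D_\gamma)$, (2.3) gives
$$\sup_s\big(\|u(s)\|_{p,H^\gamma}+\|Z(s)\|_{p,H^\gamma}\big)<\infty. \tag{5.1}$$
Let $\mathcal M_rF(x)$ denote the mean of $F$ over the sphere with centre $x$ and radius $r$.

### Dimension four

Choose $\gamma$ with $\frac12+\kappa<\gamma<1-\frac\beta2$. Write $[F]_{x,r}(\omega)=F(x+r\omega)$, regarded as an element of $E=L^2(S^3,d\omega)$ with normalized measure. A sphere is covered by a fixed number of uniformly Lipschitz graphs, so the trace theorem gives
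$$\|[F]_{x,r}\|_E\le Cr^{-3/2}\|F\|_{H^\gamma}. \tag{5.2}$$
Taking traces commutes with composition by Lipschitz functions. Below, $r\le r'$ and $h=|x-x'|+|r-r'|$ are bounded.

**Step 1: restriction to a sphere loses no regularity.** Let $m(D)$ be a bounded Fourier multiplier with $|m(\xi)|\le C\langle\xi\rangle^\gamma$. Multiplying by $e_{-\xi}$ does not change the $E$-norm of a trace. Hence (5.2) gives
$$\|[m(D)G(\rho)*(e_\xi Z)]_{x,r}\|_E^2\le Cr^{-3}\int\langle\zeta\rangle^{2\gamma}|\hat Z(\zeta)|^2\langle\xi+\zeta\rangle^{2\gamma-2}d\zeta.$$
Integrate against $\mu$ and use (2.1), (2.2) and (5.1). We obtain
$$\|[m(D)u(s)]_{x,r}\|_{p,E}\le Cr^{-3/2}.$$

Split $u=(1-e^{h^2\Delta})u+e^{h^2\Delta}u$. For the first part use the multiplier $h^{-\gamma}(1-e^{-h^2|\xi|^2})$. For the second, integrate the gradient along the segment from $(x,r)$ to $(x',r')$, and use the multipliers $h^{1-\gamma}\xi_je^{-h^2|\xi|^2}$. This proves the following bound for $u$, and the Lipschitz property transfers it to $Z$:
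$$\|[Z]_{x,r}-[Z]_{x',r'}\|_{p,E}\le Ch^\gamma r^{-3/2}. \tag{5.3}$$
Summing over the radii $r,2r,4r,\dots$ up to order one gives
$$\|[Z]_{x,r}\|_{p,E}\le Cr^{\gamma-3/2}. \tag{5.4}$$

**Step 2: transfer of increments, as in [HHN].** For $A\in E$, let $T_{x,r}A$ be the image of the measure $A(\omega)d\omega$ under $\omega\mapsto x+r\omega$. We claim that
$$\|T_{x,r}A\|_U\le Cr^{-\beta/2}\|A\|_E,\qquad\|(T_{x,r}-T_{x',r'})A\|_U\le C\frac hr\,r^{-\beta/2}\|A\|_E\quad(h\le r). \tag{5.5}$$
The first bound is Schur's test for the kernel $f(r(\omega-\tilde\omega))$.

For the second, put $a=x+r\omega$ and $a'=x'+r'\omega$, and define $\tilde a,\tilde a'$ likewise from $\tilde\omega$. The kernel is now
$$f(a-\tilde a)-f(a'-\tilde a)-f(a-\tilde a')+f(a'-\tilde a').$$
Where $r|\omega-\tilde\omega|\ge4h$, it is bounded by $Ch^2(r|\omega-\tilde\omega|)^{-2-\beta}$. This is integrable on $S^3$ because $\beta<1$. On the remaining cap, each of the four terms has integral at most $Cr^{-\beta}(h/r)^{3-\beta}$. Both contributions are at most $Ch^2r^{-2-\beta}$, and Schur's test gives (5.5).

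Put $\mathcal S(x,r)=T_{x,r}[Z(s)]_{x,r}$ and $\lambda=(3+\beta)/2<2$. We have
$$\mathcal S(x,r)-\mathcal S(x',r')=T_{x',r'}\big([Z]_{x,r}-[Z]_{x',r'}\big)+(T_{x,r}-T_{x',r'})[Z]_{x,r}.$$
So (5.3)–(5.5) yield
$$\|\mathcal S(x,r)\|_{p,U}\le Cr^{\gamma-\lambda},\qquad\|\mathcal S(x,r)-\mathcal S(x',r')\|_{p,U}\le Ch^\gamma r^{-\lambda}. \tag{5.6}$$
When $h>r$, the second bound follows from the first.

**Step 3: the kernel as a superposition of increments.** For smooth $F$, Poisson's formula in dimension four is
$$G(r)*F=\frac1r\,\partial_r\int_0^r\frac{\rho^3\mathcal M_\rho F}{2\sqrt{r^2-\rho^2}}\,d\rho=r\mathcal M_rF+r\int_0^1k(\vartheta)(\mathcal M_rF-\mathcal M_{\vartheta r}F)\,d\vartheta,$$
where $k(\vartheta)=\frac12\vartheta^3(1-\vartheta^2)^{-3/2}$. Accordingly define
$$\mathcal G_s(x,r)=r\mathcal S(x,r)+r\int_0^1k(\vartheta)\,[\mathcal S(x,r)-\mathcal S(x,\vartheta r)]\,d\vartheta.$$
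By (5.6) and $\gamma>1/2$, the integral converges in $L^p(\Omega;U)$, and
$$\|\mathcal G_s(x,r)\|_{p,U}\le Cr^{1+\gamma-\lambda}\le Cr^{\kappa-\beta/2}. \tag{5.7}$$

Suppose $h\le r$ and replace $(x,r)$ by $(x',r')$. By (5.6), the bracket changes in norm by at most
$$C\min\{h,(1-\vartheta)r\}^\gamma(\vartheta r)^{-\lambda}\le Ch^\kappa((1-\vartheta)r)^{\gamma-\kappa}(\vartheta r)^{-\lambda}.$$
This is integrable against $k$ because $\gamma-\kappa>1/2$. The change in the prefactor $r$ contributes at most $Chr^{\gamma-\lambda}$. Hence
$$\|\mathcal G_s(x,r)-\mathcal G_s(x',r')\|_{p,U}\le Ch^\kappa r^{-\beta/2}. \tag{5.8}$$
For $h>r$, (5.8) follows from (5.7).

Mollifying in $x$ and using the stochastic Fubini theorem shows that $\int_0^t\langle\mathcal G_s(x,t-s),W(ds)\rangle$ is a version of $IZ(t,x)$. Since $\beta<1$, the function $r^{-\beta/2}$ is square integrable near $0$. Burkholder's inequality with (5.7) and (5.8) gives the moment and increment bounds. Kolmogorov's criterion completes the proof of part 1.

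### Dimension five

Since $f\in C^2$, we have $\int\langle\xi\rangle^2d\mu<\infty$, and (5.1) holds with $\gamma=1$. Moreover $\|G(r)*(e_\xi Z)\|_{H^2}\le C\langle\xi\rangle\|Z\|_{H^1}$. So (2.1) gives $\sup_s\|u(s)\|_{p,H^2}<\infty$.

For $1<q<5$, integration along rays and Hölder's inequality give
$$\mathcal M_r|F|(x)\le C\int_{|y|>r}|\nabla F(x+y)|\,|y|^{-4}dy\le Cr^{1-5/q}\|\nabla F\|_{L^q}.$$
Use this for $F=u$ with $q=10/3$, and for $F=\nabla u$ with $q=2$. By Sobolev's inequality,
$$r\mathcal M_r|u|+r^2\mathcal M_r|\nabla u|\le C\|u\|_{H^2}.$$

In dimension five, $G(r)*F=r\mathcal M_rF+\frac13r^2\partial_r\mathcal M_rF$. Since $|Z|\le C(1+|u|)$ and $|\nabla Z|\le C(1+|u|+|\nabla u|)$, it follows that
$$\|G(r)*(e_\xi Z)\|_{L^\infty}\le C\langle\xi\rangle(1+\|u\|_{H^2}).$$
By (2.1), $\|\phi*u(t,x)\|_p\le C$ uniformly over smooth compactly supported probability densities $\phi$. Fatou's lemma gives the bound for almost every $x$. For zero data, stationarity gives it for every $x$. ∎

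## 6. Proof of Theorem 3

The function $\bar u(s,y)=|y|^2-(1-s)^2$ solves the equation without noise. So $w=u-\bar u$ satisfies $w=I[u_+]$. Put
$$t_\eta=1-(L-1)\eta,\qquad z=1+\eta-s-|y|,\qquad\mathcal C=\{0\le s\le t_\eta,\ z\ge0\}.$$
Then $\bar u=(\eta-z)(|y|+1-s)$, so $u_+\le|w|+C(\eta-z)_+$ in $\mathcal C$.

Fix $0<\gamma<1-\beta/2$. By (2.4), $u_+$ and $w$ vanish where $z\ge\eta$. By (2.4) and (2.3), $w(s)$ agrees in $\mathcal C$ with a function whose $L^2(\Omega;H^\gamma)$ norm is at most $C\eta^{3/2}$. The shell $\Sigma_s=\{y:0\le z\le\eta\}$ has volume $O(\eta)$. Sobolev's and Hölder's inequalities give
$$\|w(s)\|_{2,L^2(\Sigma_s)}\le C\eta^{3/2+\gamma/d}. \tag{6.1}$$

By (3.3), $\varphi_\eta*w(t_\eta,0)=X_1+X_2$, where
$$X_1=\int_0^{t_\eta}\langle K\bar u_+,W(ds)\rangle,\qquad X_2=\int_0^{t_\eta}\langle K(u_+-\bar u_+),W(ds)\rangle.$$
Both integrands are supported in $\Sigma_s$.

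The variable $X_1$ is Gaussian, and its integrand is nonnegative. For $s\le1/2$ and $\eta/4\le z\le\eta/2$, the integrand is at least $c\,\eta^{1-(d-1)/2}$. Since $f$ is bounded below near $0$, we get $EX_1^2\ge c\,\eta^{5-d}$.

For $X_2$, (3.2) and $(H_\beta)$ give
$$\sup_{y'}\int_{\Sigma_s}K(y)^2f(y-y')\,dy\le C\eta^{2-d}(1-s)^{-\beta}.$$
Combine this with (6.1) and the inequality
$$2|Kw|(y)\,|Kw|(y')\le K(y)^2w(y')^2+K(y')^2w(y)^2.$$
For $\beta<1$ we obtain $EX_2^2\le C\eta^{5-d+2\gamma/d}$.

Thus $Y_\eta=\eta^{(d-5)/2}\varphi_\eta*w(t_\eta,0)$ is a Gaussian variable of variance at least $c$, plus a term tending to $0$ in $L^2$. Hence $\limsup_{\eta\to0}P(|Y_\eta|\le\varepsilon)\le C\varepsilon$, and so $P(Y_{1/n}\to0)=0$.

On the other hand, $\int\varphi=0$. So $Y_{1/n}\to0$ would follow from any of these properties near $(1,0)$: boundedness when $d\ge6$, continuity when $d=5$, or $\kappa$-Hölder continuity with $\kappa>1/2$ when $d=4$. This proves the pathwise statements.

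For any $\beta<2$, the same estimates hold for the integrals over $s\le1/2$. Orthogonality of martingale increments then gives $EY_\eta^2\ge c$, which proves the last statement. ∎

## 7. Proof of Theorem 4

With zero data, the noise itself must create the nearly spherical level sets. We do this at one scale and then iterate.

**Proposition 7.** Let $d\ge69$. There is $p_0=p_0(d)>0$ with the following property. Let $a\in(0,1/2]$, $\nu\in(0,1]$ and $\Lambda>0$. Let $f^\circ\ge0$ be a covariance that is a finite sum of cosines. Let $\sigma^\circ\ge0$ be 1-Lipschitz and zero on $(-\infty,2a^2]$.

Then there are $N$, $\eta\le1/L$, $t\le2a$, and a 1-Lipschitz function $0\le\sigma^*\le\nu$ supported in $[a^2/2,2a^2]$, such that the solution with zero data, $b=2$, $\sigma=\sigma^\circ+\sigma^*$ and
$$f(x)=f^\circ(x)+\nu\sum_{i=1}^d\big(2+\cos Nx_i+\cos(N+1)x_i\big)$$
satisfies
$$P\Big(\sup_{x\in[-1,7]^d}|\varphi_\eta*u(t,x)|>\Lambda\Big)\ge p_0.$$

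*Proof.* Let $\chi(\vartheta)=(1-|\vartheta-3|)_+$ and $c_0=(\nu\int\vartheta^2\chi^2d\vartheta)^{1/2}$. For small $\delta$ set
$$N=\delta^{-8},\quad r=\delta^{10},\quad\eta=\delta^{12},\quad\varepsilon=\delta^{31},\quad\ell=\tfrac14c_0\varepsilon N^2r\eta=\tfrac14c_0\delta^{37},$$
and $t=a+r-L\eta$. Constants do not depend on $\delta$. Take $\sigma^*=\sigma_1+\sigma_2$, where $\sigma_1=0$ on the negative axis and
$$\sigma_1(s^2)=\varepsilon r^{-3/2}\chi\big((a-s)/r\big)\quad(s\ge0),\qquad\sigma_2(u)=(\ell-|u-a^2|)_+.$$
The supports are disjoint, and $\sigma_1$ has Lipschitz constant $O(\delta^6)$. So $\sigma^*$ is admissible for small $\delta$. By uniqueness, $u=s^2$ until time $a-4r$.

**Step 1: a Gaussian approximation.** Put $V=I[\sigma_1(s^2)]$ and $\bar u=s^2+V$. The whole field $V$ is $\mathcal F_{a-2r}$-measurable, and it has a fixed finite number of Fourier modes. At time $a$,
$$V(a,y)=\varepsilon\Big(\phi_0(y)+\sum_i\operatorname{Re}\big[(A_i+A_i'e^{\mathrm iy_i})e^{\mathrm iNy_i}\big]\Big).$$
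Here $\phi_0$ collects the modes that do not depend on $N$. The $A_i,A_i'$ are independent circular complex Gaussian variables. Since $Nr\to0$, the variances of their real parts tend to $c_0^2$.

Doob's inequality, applied to each mode, gives an $\mathcal F_{a-2r}$-measurable $X\ge1$, with every moment bounded uniformly in $\delta$, such that for $s\le a+r$
$$|V|+r|\partial_sV|\le\varepsilon X,\qquad|\nabla\phi_0|+|A_i|+|A_i'|\le X.$$
Let $\Omega_0$ be the event that $X\le\delta^{-1}$ and
$$\big||A_i|-|A_i'|\big|<c_0<|A_i|+|A_i'|\quad\text{for all }i.$$
Its probability tends to a positive number depending only on $d$. Call this number $2p_0$.

On $\Omega_0$, the modulus $|A_i+A_i'e^{\mathrm iy_i}|$ equals $c_0$ for some $y_i\in[0,2\pi]$. Moving $y_i$ by $O(1/N)$ adjusts the fast phase. So there is an $\mathcal F_{a-2r}$-measurable point $x$ of the grid $\mathcal X=\delta^{16}\mathbb Z^d\cap[-1,7]^d$ with
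$$(A_i+A_i'e^{\mathrm ix_i})e^{\mathrm iNx_i}=-c_0+O(X\delta^8)\quad\text{for all }i.$$
Expand the cosines, using $(Nr)^4=\delta^8$ and $\varepsilon X\delta^8=o(\ell)$. On $\Omega_0$ this gives
$$V(a,y)=V(a,x)+\tfrac12c_0\varepsilon N^2|y-x|^2+o(\ell),\qquad|y-x|\le2r. \tag{7.1}$$

**Step 2: the error.** We have $w=u-\bar u=IF$, where $F=\sigma(u)-\sigma_1(s^2)$ vanishes before time $a-4r$. For $s\le a+r$,
$$|\sigma_1(\bar u)-\sigma_1(s^2)|\le C\delta^6\varepsilon X,\qquad\sigma_2\le\ell,\qquad\sigma^\circ(\bar u)\le(\varepsilon X-a^2/2)_+\le C\varepsilon^2X^2.$$
Hence $|F|\le|w|+C\ell X^2$.

For a fixed $x'\in\mathcal X$, let $\mathcal C_{x'}$ be the cone with vertex $(a+r,x')$. By (2.4), $\|F\|_{p,L^2(\mathcal C_{x'})}\le C\ell r^{(d+1)/2}$. Since $|\widehat{G(\rho)}|\le\rho$ and the relevant time interval has length $5r$, (2.1) gives
$$\|w\|_{p,L^2(\mathcal C_{x'})}\le C_p\,\ell r^{2+d/2}.$$
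The grid has $O(\delta^{-16d})$ points. Taking $p=64d$ yields
$$\Big\|\max_{x'\in\mathcal X}\|w\|_{L^2(\mathcal C_{x'})}\Big\|_2\le C\delta^{-1/4}\ell r^{2+d/2}. \tag{7.2}$$

**Step 3: focusing.** On $\Omega_0$ we have $\sigma(\bar u)=\sigma_2(\bar u)$ for $a-r\le s\le t$. By (3.3),
$$\varphi_\eta*u(t,x)=X_0+X_1+X_2,$$
where $X_0$ is $\mathcal F_{a-r}$-measurable and
$$X_1=\int_{a-r}^t\langle K\sigma_2(\bar u),W(ds)\rangle,\qquad X_2=\int_{a-r}^t\langle K(\sigma(u)-\sigma(\bar u)),W(ds)\rangle.$$
Using $\|\phi\|_U\le f(0)^{1/2}\|\phi\|_{L^1}$, then (3.2) and (7.2), we get
$$\|X_21_{\Omega_0}\|_2\le C\eta^{1-d/2}\delta^{-1/4}\ell r^{2+d/2}\le C\delta^{68.75-d}. \tag{7.3}$$

Given $\mathcal F_{a-r}$, the variable $X_1$ is Gaussian. To bound its variance from below, define $s_*=a+O(\delta^{30})$ by
$$2a(s_*-a)+V(a,x)+\tfrac12c_0\varepsilon N^2r^2=0.$$
Put $z=a+r-s-|y-x|$. For $|s-s_*|\le\ell/8$ and $z\ge0$, (7.1) and the bound on $\partial_sV$ give
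$$\bar u-a^2=2a(s-s_*)-2\ell\,\frac z\eta\Big(1+\frac{|y-x|}r\Big)+o(\ell),\qquad|y-x|\le(1+o(1))r.$$
At these times, $\sigma_2(\bar u)=0$ for $z\ge\eta$, and $\sigma_2(\bar u)\ge\ell/2$ for $0\le z\le\eta/16$. Also $f\ge\nu$ on $B_{3r}$. By (3.1), the conditional standard deviation of $X_1$ is at least
$$c\,\ell^{3/2}\,r^{d-1}\eta\,(r\eta)^{-(d-1)/2}=c'\delta^{68.5-d}.$$
For $d\ge69$ this tends to infinity, and it dominates (7.3). Hence $P(\Omega_0,\ |X_0+X_1+X_2|\le\Lambda)\to0$ as $\delta\to0$. ∎

**Iteration.** Apply Proposition 7 successively for $j=1,2,\dots$, with $a=2^{-j}$, $\Lambda=2j$ and $\nu=\nu_j\le2^{-j}$. At step $j$, let $\sigma^\circ$ and $f^\circ$ be the sums constructed so far. This produces $t_j$, $\eta_j$ and a solution $u_j$.

The added coefficients have nonoverlapping supports, so their sum $\sigma$ is bounded and 1-Lipschitz. The covariances converge uniformly to a bounded continuous covariance $f\ge0$. Realize the limiting noise as a sum of independent blocks, and let $u$ be the corresponding solution. By (2.3) and Gronwall's lemma on a fixed cone,
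$$\sup_{t\le1}\|u(t)-u_j(t)\|_{2,L^2([-2,8]^d)}\le C(d)\sum_{i>j}\nu_i^{1/2}.$$

Each $\nu_i$ is chosen after $\eta_1,\dots,\eta_{i-1}$. We may therefore let the $\nu_i$ decrease so fast that each event
$$E_j=\Big\{\sup_{x\in[-1,7]^d}|\varphi_{\eta_j}*u(t_j,x)|>j\Big\}$$
has probability at least $p_0/2$. Then $P(\limsup E_j)>0$. Since $t_j\to0$, this event belongs to $\mathcal F_{0+}$, and Blumenthal's zero–one law gives it probability one. On this event, $u$ is essentially unbounded on $[0,T]\times[-2,8]^d$ for every $T>0$. ∎
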